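\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[sf,bf,compact]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\idea}[2]{\begin{center}\fbox{\parbox{0.9\linewidth}{\centering\textbf{Idea #1.} #2}}\end{center}}

\title{A Short Proof of the Minimax Rate\\ for Learning Linear Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

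\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimax rate, due to Chen and Sanz-Alonso, for estimating a bounded linear operator between Sobolev spaces in operator norm. Our estimator multiplies the Fourier entries of the empirical cross-covariance by explicit weights. The weights make the normalized bias an average of unitary transforms of the unknown operator, and the stochastic error is bounded by adding entrywise variances. The proof needs no concentration inequality, matrix inversion or decomposition into scales. It covers the whole parameter range, and it removes the logarithmic factor whenever the three exponents that compete in the rate are distinct.
\end{abstract}

\section{Introduction}

In operator learning, a map $\mcA$ between function spaces has to be recovered from examples of its action; see \cite{survey} for a survey of the theory. The basic statistical model consists of $N$ pairs $(u_i,f_i)$ related by
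\begin{equation}\label{eq:model}
f_i=\mcA u_i+w_i,\qquad 1\le i\le N,
\end{equation}
with random inputs $u_i$ and unobserved noise $w_i$.

Chen and Sanz-Alonso \cite{CS} determined how well this can be done when $\mcA$ is only known to lie in a ball of bounded linear operators from $H^s$ to $H^{-s'}$ on the $d$-dimensional torus. They take Gaussian inputs and noise with covariances $(I-\Delta)^{-r_1}$ and $(I-\Delta)^{-r_2}$, and they measure the error in the weaker operator norm $H^t\to H^{-t'}$. Their main theorem says that the minimax risk is $N^{-\gamma}$ up to powers of $\log N$, where
\begin{equation}\label{eq:gamma}
\gamma:=\min\Big\{\frac12,\ \frac{t-s}{2(r_1-s)+d},\ \frac{t'-s'}{(2(-r_2-s')+d)_+}\Big\}.
\end{equation}
Most of their proof is devoted to the upper bound, which they obtain from a family of nested least-squares regressions in a wavelet basis.

This paper proves the theorem with a different estimator. Each Fourier entry of $\mcA$ has an unbiased estimate that is a sample mean, and we shrink these estimates by deterministic weights. For a suitable choice of weights, the characteristic function of the Cauchy distribution bounds the operator norm of the entire bias in one step. What remains is a variance computation with two power sums. For the lower bound we keep the test families of \cite{CS} and analyze them directly in Fourier coordinates.

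After a discussion of earlier work and notation, we state the theorem in Section~\ref{sec:results}. Section~\ref{sec:ideas} sets up the two ideas behind the estimator, and Section~\ref{sec:rate} proves both bounds. Appendix~\ref{app} is not needed for the theorem; it extends the argument to unknown, non-diagonal covariances.

\subsection{Related work}

The closest work is \cite{CS}, to which the model, the rate and the thin-strip families in the lower bound are due. The entries that we estimate form the Fourier analogue of the estimation region in \cite[Definition~4.1]{CS}. A region of this hyperbolic shape appeared earlier as the bias contour of Jin, Lu, Blanchet and Ying \cite{JLBY}, who use Hilbert--Schmidt norms for both the operator class and the loss. It is observed in \cite[Appendix~A.5]{CS} that a diagonal input covariance makes the nesting of regressions unnecessary, although the analysis there still relies on least squares and concentration. More recently, Chen, Li and Sanz-Alonso \cite{CLS} obtained posterior contraction at the rate $N^{-\gamma}$, up to logarithms, even when $s$ and $s'$ are unknown. They already work in the eigenbasis of the Laplacian, which they group into dyadic bands in order to analyze a Gaussian regression in each output band.

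Our tools are classical. Weights of the form $(1-x)_+$ go back to Pinsker \cite{Pinsker}. Cai, Zhang and Zhou \cite{CZZ} tapered a sample covariance matrix in a way designed for an operator-norm analysis. Bounding an entrywise multiplier through the Fourier representation of a positive definite function is a standard method for operator inequalities; see Kosaki \cite{Kosaki} and Bhatia and Parthasarathy \cite{BP}. The lower bound is an instance of Assouad's method \cite{Assouad}. Our contribution is the choice of weights that lets the multiplier method control the bias, together with the observation that entrywise variances then suffice for the optimal rate.

\subsection{Notation}

Let $(\varphi_k)_{k\ge1}$ be the real orthonormal trigonometric basis of $L^2(\mathbb T^d)$, where $\mathbb T^d=(\R/\mathbb Z)^d$, ordered so that
\[
(I-\Delta)\varphi_k=\lambda_k^2\varphi_k,\qquad 1=\lambda_1\le\lambda_2\le\cdots .
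\]
Sobolev norms are given by $\|f\|_{H^s}^2=\sum_k\lambda_k^{2s}\langle f,\varphi_k\rangle^2$; an equivalent choice would only change constants. A random distribution has law $\mathcal{GP}(0,(I-\Delta)^{-r})$ if its coefficients in this basis are independent $\mcN(0,\lambda_k^{-2r})$ variables.

Matrices act on $\ell^2$. We write $\|X\|$ for the operator norm, $X\circ Y$ for the entrywise product, and $D:=\operatorname{diag}(\lambda_k)$. We set $x_+:=\max\{x,0\}$ and $x/0:=+\infty$ for $x>0$. Constants in $\lesssim$ and $\asymp$ depend only on the fixed parameters $d,s,s',t,t',r_1,r_2,R$.

The eigenvalues $\lambda_k^2$ are the numbers $1+4\pi^2|n|^2$ with $n\in\mathbb Z^d$, so $\lambda_k\asymp k^{1/d}$. Comparison with $\sum_{k\lesssim L^d}k^{p/d-1}$ gives, for fixed $p\in\R$ and all $L\ge1$,
\begin{equation}\label{eq:power}
\sum_{k:\,\lambda_k\le L}\lambda_k^{p-d}\lesssim
\begin{cases}L^{p_+},&p\ne0,\\ 1+\log L,&p=0.\end{cases}
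\end{equation}

\section{Main results}\label{sec:results}

Fix $R>0$, and let $\mcO(s,s',R)$ be the set of linear operators $\mcA:H^s\to H^{-s'}$ of norm at most $R$. The data follow \eqref{eq:model}, where all the fields
\[
u_i\sim\mathcal{GP}(0,(I-\Delta)^{-r_1}),\qquad w_i\sim\mathcal{GP}(0,(I-\Delta)^{-r_2})
\]
are independent. The following statement contains \cite[Theorem~2.1]{CS}.

\begin{theorem}[Minimax risk]\label{thm:main}
Suppose that the real numbers $s,s',t,t',r_1,r_2$ satisfy $t>s$, $t'>s'$ and $r_1-d/2>s$. Put $\ell_N:=1$ if the three terms in \eqref{eq:gamma} are distinct, and $\ell_N:=\log N$ otherwise. Then, for all $N\ge2$,
\[
N^{-\gamma}\ \lesssim\ \inf_{\widehat\mcA}\ \sup_{\mcA\in\mcO(s,s',R)}\E\,\|\widehat\mcA-\mcA\|_{H^t\to H^{-t'}}\ \lesssim\ N^{-\gamma}\ell_N,
\]
where $\widehat\mcA$ ranges over all measurable functions of the data.
\end{theorem}

\begin{proof}
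The two inequalities are Propositions~\ref{prop:lower} and~\ref{prop:upper}, respectively.
\end{proof}

The proofs use the abbreviations in Table~\ref{tab}. In these terms,
\begin{equation}\label{eq:rho}
\frac1\gamma=\max\{2,\rho_{\rm in},\rho_{\rm out}\},\qquad\text{where}\quad
\rho_{\rm in}:=\frac{2c+d}{a},\quad \rho_{\rm out}:=\frac{2e+d}{b}.
\end{equation}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Parameter}&\textbf{Range}&\textbf{Role}\\ \hline
$a:=t-s$&$a>0$&Decay of the loss weight in the input frequency\\ \hline
$b:=t'-s'$&$b>0$&Decay of the loss weight in the output frequency\\ \hline
$c:=r_1-s$&$c>d/2$&Decay of the input coordinates in $H^s$\\ \hline
$e:=-r_2-s'$&$e\in\R$&Growth of the noise coordinates in $H^{-s'}$\\ \hline
\end{tabular}
\caption{The four exponents that enter the proof.}\label{tab}
\end{table}

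\begin{remark}[Comparison with the original proof]
The upper bound in \cite{CS} uses wavelet preconditioning, concentration of sample covariances and cross-covariances, an estimate of omitted-variable bias, Chevet's inequality and block Schur tests. A truncation argument then turns a high-probability estimate into the risk bound $N^{-\gamma}(\log N)^{3/2}$. Lemmas~\ref{lem:moments}, \ref{lem:bias} and~\ref{lem:var} below replace all of these steps. The high-probability estimate and the computational cost analysis are separate results of \cite{CS}, which we do not revisit.
\end{remark}

\begin{remark}[Data and noise distributions]
Our estimator uses the input covariance, which the theorem specifies. According to \cite[Remark~2.4]{CS}, the rate persists for covariances that are only comparable to powers of $I-\Delta$. Appendix~\ref{app} recovers this extension from the same lemmas, with an estimator that does not know the covariances.
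\end{remark}

\section{Main ideas}\label{sec:ideas}

We first estimate each entry of the operator without bias, and then decide how much to shrink it.

\subsection{Fourier representation and unbiased entries}

Represent $\mcA$ by the matrix
\[
B_{jk}:=\lambda_j^{-s'}\lambda_k^{-s}\langle\mcA\varphi_k,\varphi_j\rangle,
\]
and represent an estimator $\widehat\mcA$ by a matrix $\widehat B$ in the same way. By the definition of the Sobolev norms, $\mcO(s,s',R)$ corresponds exactly to the ball $\|B\|\le R$, and
\[
\|\widehat\mcA-\mcA\|_{H^t\to H^{-t'}}=\|\widehat B-B\|_\omega,\qquad \|X\|_\omega:=\|D^{-b}XD^{-a}\|.
\]
Thus the loss weights the entry $(j,k)$ by $\omega_{jk}:=\lambda_j^{-b}\lambda_k^{-a}$.

Observing the data amounts to observing the coefficients $g_{ik}:=\lambda_k^{r_1}\langle u_i,\varphi_k\rangle$ and $y_{ij}:=\lambda_j^{-s'}\langle f_i,\varphi_j\rangle$. With $g_i:=(g_{ik})_{k\ge1}$ and $\xi_{ij}:=\lambda_j^{r_2}\langle w_i,\varphi_j\rangle$, the model reads
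\begin{equation}\label{eq:seq}
y_{ij}=(BD^{-c}g_i)_j+\lambda_j^{e}\xi_{ij},
\end{equation}
where all $g_{ik}$ and $\xi_{ij}$ are independent standard normal variables. Since $2c>d$, we have $\E\|D^{-c}g_i\|_2^2=\sum_k\lambda_k^{-2c}<\infty$, so the right-hand side is well defined. Set
\begin{equation}\label{eq:Z}
Z_{jk}:=\frac{\lambda_k^c}{N}\sum_{i=1}^N y_{ij}\,g_{ik}.
\end{equation}

\begin{lemma}[Moments of $Z$]\label{lem:moments}
Let $\|B\|\le R$ and $\tau_j:=\E\big[(BD^{-c}g_1)_j^2\big]$. Then $\E Z_{jk}=B_{jk}$, and
\begin{equation}\label{eq:varZ}
\Var Z_{jk}\lesssim\frac{\lambda_k^{2c}\,(\tau_j+\lambda_j^{2e})}{N},\qquad \sum_j\tau_j\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:seq}, $\E\,y_{ij}g_{ik}=B_{jk}\lambda_k^{-c}$. Both factors are centered Gaussian, so
\[
\E\,y_{ij}^2g_{ik}^2\le(\E y_{ij}^4\;\E g_{ik}^4)^{1/2}=3\,\E y_{ij}^2=3(\tau_j+\lambda_j^{2e}).
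\]
The variance bound follows because the $N$ samples are independent. Finally, $\sum_j\tau_j=\E\|BD^{-c}g_1\|_2^2\le R^2\sum_k\lambda_k^{-2c}$.
\end{proof}

\idea{I}{In the eigenbasis of the input covariance, a sample mean estimates each entry of the operator without bias, so no regression has to be solved.}

\subsection{Choice of the shrinkage weights}

Consider an estimator $H\circ Z$, where $H$ is a deterministic matrix with finite support. We will bound its fluctuation in the Hilbert--Schmidt norm. The bias requires more care, since its weighted Hilbert--Schmidt norm can be infinite, for example when $B=RI$ and $2(a+b)\le d$.

Up to sign, the weighted bias has entries $\omega_{jk}(1-H_{jk})B_{jk}$. For a target accuracy $\varepsilon>0$, we choose
\begin{equation}\label{eq:H}
H_{jk}:=\Big(1-\frac{\varepsilon^2}{\omega_{jk}^2}\Big)_+,
\end{equation}
so that
\begin{equation}\label{eq:key}
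\omega_{jk}(1-H_{jk})=\min\Big\{\omega_{jk},\frac{\varepsilon^2}{\omega_{jk}}\Big\}
=\varepsilon\exp\Big(-\Big|\log\frac{\omega_{jk}}{\varepsilon}\Big|\Big).
\end{equation}
The function $\exp(-|z|)$ is an average of the characters $\exp(\ii xz)$. At $z=\log(\omega_{jk}/\varepsilon)$, each character is a phase depending on $j$ times a phase depending on $k$. Multiplying the rows and columns of a matrix by phases preserves its operator norm.

\idea{II}{Choose the weights so that the bias multiplier is a positive definite function of $\log(\omega_{jk}/\varepsilon)$. The whole bias can then be bounded at once.}

\section{Minimax rate}\label{sec:rate}

\subsection{Minimax upper bound}

From now on $\varepsilon:=N^{-\gamma}$. Our estimator is $\widehat B:=H\circ Z$, with $Z$ and $H$ given by \eqref{eq:Z} and \eqref{eq:H}. In terms of the original data, it is the finite-rank operator with entries
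\begin{equation}\label{eq:estimator}
\boxed{\ \langle\widehat\mcA\varphi_k,\varphi_j\rangle
=\Big(1-N^{-2\gamma}\lambda_j^{2(t'-s')}\lambda_k^{2(t-s)}\Big)_+\,
\frac{\lambda_k^{2r_1}}{N}\sum_{i=1}^N\langle f_i,\varphi_j\rangle\langle u_i,\varphi_k\rangle .\ }
\end{equation}

\begin{proposition}[Minimax upper bound]\label{prop:upper}
With the hypotheses of Theorem~\ref{thm:main}, the estimator \eqref{eq:estimator} satisfies $\E\|\widehat B-B\|_\omega\lesssim N^{-\gamma}\ell_N$ uniformly over $\|B\|\le R$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:moments} and the two lemmas below,
\[
\E\|\widehat B-B\|_\omega\le\|B-H\circ B\|_\omega+\E\|H\circ(Z-\E Z)\|_\omega\lesssim\varepsilon R+\varepsilon\ell_N.\qedhere
\]
\end{proof}

\begin{lemma}[Bound for the bias]\label{lem:bias}
Every bounded matrix $B$ satisfies $\|B-H\circ B\|_\omega\le\varepsilon\|B\|$.
\end{lemma}

\begin{proof}
The Cauchy distribution $\mu(dx)=dx/(\pi(1+x^2))$ has characteristic function $\exp(-|z|)$. Hence \eqref{eq:key} equals $\varepsilon\int(\omega_{jk}/\varepsilon)^{\ii x}\mu(dx)$, and therefore, entry by entry,
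\[
D^{-b}(B-H\circ B)D^{-a}=\varepsilon\int_\R\varepsilon^{-\ii x}\,D^{-\ii bx}\,B\,D^{-\ii ax}\,\mu(dx).
\]
Imaginary powers of $D$ are unitary on complex $\ell^2$, so the integrand has norm $\|B\|$ for every $x$. Pairing both sides with two finitely supported unit vectors gives the bound.
\end{proof}

\begin{lemma}[Bound for the variance]\label{lem:var}
If a random matrix $Z$ satisfies \eqref{eq:varZ} for some numbers $\tau_j\ge0$, then $\E\|H\circ(Z-\E Z)\|_\omega^2\lesssim\varepsilon^2\ell_N^2$.
\end{lemma}

\begin{proof}
We have $0\le H_{jk}\le1$, and $H_{jk}=0$ unless $\omega_{jk}>\varepsilon$. This inequality forces $\lambda_j\le\varepsilon^{-1/b}$ and $\lambda_k\le L_j:=(\varepsilon\lambda_j^b)^{-1/a}$. The squared operator norm is at most the sum of the squared entries, so
\[
V:=\E\|H\circ(Z-\E Z)\|_\omega^2
\lesssim\frac1N\sum_{j:\,\lambda_j\le\varepsilon^{-1/b}}(\tau_j+\lambda_j^{2e})\,\lambda_j^{-2b}\sum_{k:\,\lambda_k\le L_j}\lambda_k^{2c-2a}.
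\]
Let $\rho:=\max\{2,\rho_{\rm in}\}$. We apply \eqref{eq:power} to the sum over $k$ with $p=a(\rho_{\rm in}-2)$, and then to the sum over $j$ with $p=b(\rho_{\rm out}-\rho)$. By \eqref{eq:rho}, the two values of $p_+$ are $a(\rho-2)$ and $b(1/\gamma-\rho)$. The case $p=0$ occurs only if two terms in \eqref{eq:gamma} coincide, and it costs a factor $O(\log N)$. Thus
\[
V\lesssim\frac{\ell_N\,\varepsilon^{2-\rho}}{N}\sum_{j:\,\lambda_j\le\varepsilon^{-1/b}}(\tau_j+\lambda_j^{2e})\,\lambda_j^{-b\rho}
\lesssim\frac{\ell_N\,\varepsilon^{2-\rho}}{N}\big(1+\ell_N\,\varepsilon^{\rho-1/\gamma}\big)
\lesssim\frac{\ell_N^2\,\varepsilon^{2-1/\gamma}}{N}.
\]
It remains to recall that $\varepsilon^{-1/\gamma}=N$.
\end{proof}

\subsection{Minimax lower bound}

\begin{proposition}[Minimax lower bound]\label{prop:lower}
With the hypotheses of Theorem~\ref{thm:main}, every estimator $\widehat B$ satisfies $\sup_{\|B\|\le R}\E\|\widehat B-B\|_\omega\gtrsim N^{-\gamma}$.
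\end{proposition}

Following \cite[Subsection~4.2]{CS}, we use matrices supported in a single row or column. In the model \eqref{eq:seq}, changing one entry of $B$ affects only one output coordinate, so Assouad's argument can be carried out by hand.

\begin{lemma}[Random signs on a thin strip]\label{lem:strip}
Let $S$ be a set of $m$ index pairs in one row or one column, and let
\[
\delta:=\min\Big\{\frac{R}{\sqrt m},\ \frac1{2\sqrt N}\min_{(j,k)\in S}\lambda_j^e\lambda_k^c\Big\}.
\]
Then every estimator satisfies $\sup_{\|B\|\le R}\E\|\widehat B-B\|_\omega\ge\frac12\,\delta\sqrt m\,\min_{(j,k)\in S}\omega_{jk}$.
\end{lemma}

\begin{proof}
Draw the entries of $B$ on $S$ independently and uniformly from $\{-\delta,\delta\}$, and set the others to zero. Then $\|B\|=\delta\sqrt m\le R$, so it suffices to bound the risk averaged over $B$.

Fix $(j,k)\in S$, and condition on the inputs and on all other entries of $B$. The two values of $B_{jk}$ give two product laws for the outputs. These differ only in the mean of $(y_{ij})_{i\le N}$, a Gaussian vector with covariance $\lambda_j^{2e}I$. The two means are $2q$ standard deviations apart, where
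\[
q:=\delta\lambda_j^{-e}\lambda_k^{-c}\Big(\sum_{i=1}^Ng_{ik}^2\Big)^{1/2},
\qquad \E q\le\delta\lambda_j^{-e}\lambda_k^{-c}\sqrt N\le\frac12.
\]
The minimum of the two laws therefore has mass $\mathbb P(|\mcN(0,1)|>q)\ge1-q$. Integrate the inequality $\frac12|\widehat B_{jk}-\delta|+\frac12|\widehat B_{jk}+\delta|\ge\delta$ against this minimum and remove the conditioning. This gives
\[
\E|\widehat B_{jk}-B_{jk}|\ge\delta\,(1-\E q)\ge\delta/2.
\]
The operator norm dominates the Euclidean norm of any row or column. By the Cauchy--Schwarz inequality, it follows that
\[
\E\|\widehat B-B\|_\omega\ge\frac1{\sqrt m}\sum_{(j,k)\in S}\omega_{jk}\,\E|\widehat B_{jk}-B_{jk}|\ge\frac{\delta\sqrt m}2\min_{(j,k)\in S}\omega_{jk}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
On the strip $S=\{(1,k):m\le k<2m\}$ we have $\lambda_j=1$ and $\lambda_k\asymp m^{1/d}$. Lemma~\ref{lem:strip} bounds the risk from below by a constant times
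\[
m^{-a/d}\min\big\{1,\ N^{-1/2}m^{(2c+d)/(2d)}\big\}.
\]
The choice $m=1$ gives $N^{-1/2}$, and $m=\lceil N^{d/(2c+d)}\rceil$ gives the order $N^{-a/(2c+d)}$. The transposed strip yields the same expression with $(b,e)$ in place of $(a,c)$, hence the order $N^{-b/(2e+d)}$ when $2e+d>0$. The largest of these bounds is $N^{-\gamma}$.
\end{proof}

\appendix

\section{Auxiliary materials: unknown covariances}\label{app}

Suppose now that the inputs and the noise are centered Gaussian fields whose covariances lie within a factor $M\ge1$ of $(I-\Delta)^{-r_1}$ and $(I-\Delta)^{-r_2}$, as quadratic forms. Then \eqref{eq:seq} still holds, but the sequences $g_i$ and $\xi_i$ have covariance matrices $K$ and $K'$ with
\[
M^{-1}I\preceq K\preceq MI,\qquad M^{-1}I\preceq K'\preceq MI.
\]
We keep the weights $H$ and change only the preliminary estimate $Z$. The proof uses the mean of the inverse Wishart distribution \cite[Section~7.7]{Anderson}: if $G$ is an $N\times n$ matrix with independent $\mcN(0,\Sigma)$ rows, $\Sigma$ is invertible and $N\ge n+2$, then
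\begin{equation}\label{eq:wishart}
\E\,(G^\top G)^{-1}=\frac{\Sigma^{-1}}{N-n-1}.
\end{equation}

\begin{proposition}[Unknown covariances]
In this setting the bounds of Theorem~\ref{thm:main} hold for $N\ge4$, with constants that also depend on $M$. The upper bound is attained by an estimator that does not depend on $K$, $K'$ or $M$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $n:=\lfloor N/2\rfloor$ and $G:=(g_{ik})_{i\le N,\,k\le n}$. Take $\widehat B:=H\circ Z$, where now
\[
Z_{jk}:=\lambda_k^c\,\big[(G^\top G)^{-1}G^\top(y_{ij})_{i\le N}\big]_k\quad\text{for }k\le n,\qquad Z_{jk}:=0\quad\text{for }k>n.
\]
Let $P$ be the projection onto the first $n$ coordinates, and put $T:=KP(PKP)^{-1}P$, with the inverse taken on the range of $P$. Then $PT=P$, $\|T\|\le M^2$ and $\E[g_i\mid Pg_i]=Tg_i$. By joint Gaussianity, $y_{ij}$ is the sum of $(BD^{-c}Tg_i)_j$ and a centered residual that is independent of $Pg_i$. The residual has variance at most $\E y_{ij}^2\le\tau_j+M\lambda_j^{2e}$. Here $\tau_j$ is defined as in Lemma~\ref{lem:moments}, and $\sum_j\tau_j\le MR^2\sum_k\lambda_k^{-2c}$. Conditioning on $G$ and using \eqref{eq:wishart}, we obtain
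\[
\E Z=B':=BD^{-c}TD^cP,\qquad
\Var Z_{jk}\le\frac{M\lambda_k^{2c}\,(\tau_j+M\lambda_j^{2e})}{N-n-1}.
\]
Since $N-n-1\ge N/4$, the bound \eqref{eq:varZ} holds.

The identity $PT=P$ gives $B'-B=BD^{-c}(I-P)TD^cP-B(I-P)$. Hence, for $\theta\in\{0,a\}$,
\[
\|(B'-B)D^{-\theta}\|\le RM^2\lambda_n^{-c}\lambda_n^{(c-\theta)_+}+R\lambda_n^{-\theta}\lesssim N^{-\min\{\theta,c\}/d}.
\]
The case $\theta=0$ shows that $\|B'\|\lesssim1$. The case $\theta=a$ shows that $\|B'-B\|_\omega\lesssim N^{-\gamma}$, because $c/d>1/2\ge\gamma$ and $a/d>a/(2c+d)\ge\gamma$. Lemma~\ref{lem:bias}, applied to $B'$, and Lemma~\ref{lem:var} now yield
\[
\E\|\widehat B-B\|_\omega\le\|B'-B\|_\omega+\|B'-H\circ B'\|_\omega+\E\|H\circ(Z-\E Z)\|_\omega\lesssim N^{-\gamma}\ell_N.
\]

\emph{Lower bound.} Realize the noise as $\xi_i=M^{-1/2}\xi_i'+\xi_i''$, where $\xi_i'$ and $\xi_i''$ are independent centered Gaussian sequences with covariances $I$ and $K'-M^{-1}I$. In the proof of Lemma~\ref{lem:strip}, condition on all the $\xi_i''$ as well. This multiplies $q$ by $\sqrt M$, and $\E g_{ik}^2\le M$, so the bound on $\E q$ grows by a factor $M$. The lemma therefore holds with $\delta/M$ in place of $\delta$, and Proposition~\ref{prop:lower} follows as before.
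\end{proof}

\end{document}
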